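\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Aone}{\mathbb{A}^1}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\sH}{\mathsf{H}}
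\newcommand{\sT}{\mathsf{T}}
\newcommand{\Fix}{\mathsf{Fix}}
\newcommand{\Ker}{\mathsf{Ker}}
\newcommand{\Frob}{\mathsf{Frob}}
\newcommand{\Fil}{\mathsf{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\un}{\mathrm{u}}
\newcommand{\SF}{S^1_{\Fil}}
\newcommand{\Sg}{S^1_{\gr}}
\newcommand{\LF}{\cL_{\Fil}}
\newcommand{\HH}{\mathsf{HH}}
\newcommand{\HC}{\mathsf{HC}^-}
\newcommand{\DR}{\mathsf{DR}}
\newcommand{\LDR}{\LL\widehat{\DR}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\QCoh}{\mathsf{QCoh}}
\newcommand{\SCR}{\mathsf{SCR}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\colim}{colim}

\title[A short proof of the universal HKR theorem]{A short proof of the universal Hochschild--Kostant--Rosenberg theorem}
\author{Claude}
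\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moulinos, Robalo and To\"en obtained the HKR filtration, with its multiplication and its circle action, by mapping a \emph{filtered circle} into a derived affine scheme. We give a short proof of their theorem, valid over any commutative ring. The filtered circle is the classifying stack of a group scheme. We observe that the nerve of this group scheme contains a degenerating family of simplicial circles, and that the ideal of this family is contracted by a one-line homotopy. The description of the filtered loop space, the base change formulas and the de Rham differential are then read off directly, with no reduction to fields and no use of nonconnective derived rings.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The aim of this paper is to prove the universal Hochschild--Kostant--Rosenberg theorem of Moulinos, Robalo and To\"en \cite{MRT} from one explicit computation with ordinary rings. The theorem says that Hochschild homology, as an algebra with a circle action, degenerates to the derived de Rham algebra, and that this degeneration is induced by a degeneration of the circle as a group.

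\subsection{Two cosimplicial rings}

Let $X=\Spec A$ be a derived affine scheme over a commutative ring $k$. Each side of the HKR theorem is obtained by mapping into $X$ the spectrum of a small cosimplicial ring.

\begin{enumerate}[A)]
\item The loop space $\cL X$ comes from the ring of cochains on the simplicial circle $\Delta^1/\partial\Delta^1$. In degree $n$ this ring is
\[k[x_1,\dots,x_n]/(x_i^2-x_i,\ x_ix_j : i\neq j).\]
\item The shifted tangent scheme $\sT[-1]X$ comes from the split square zero extension $k\oplus k[-1]$. In degree $n$ this ring is
\[k[x_1,\dots,x_n]/(x_i^2,\ x_ix_j : i\neq j).\]
\end{enumerate}

The equations $x_i^2=tx_i$ join A) to B) and define a family of stacks $\Sigma$. This family has no evident group structure, and a group structure is needed in order to speak of cyclic homology or of the de Rham differential. In \cite{MRT} a family of groups is constructed over $\Zp$. It degenerates $\B\Fix$ to $\B\Ker$, where $\Fix$ and $\Ker$ are the fixed points and the kernel of the Frobenius on $p$-typical Witt vectors. Much of the work there goes into computing the cohomology of these stacks, with its ring structure and its behaviour under base change. We replace this work by an explicit map from $\Sigma$ to the family of groups.

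\subsection{Statement of the results}

A filtered stack is a stack $Y$ over $\Theta=[\Aone/\Gm]$. Its fibers at $1$ and $0$ are the underlying stack $Y^{\un}$ and the associated graded $Y^{\gr}$. In Construction~\ref{cons:H} we recall a filtered commutative group scheme $\sH$, defined over $\Z$ by means of binomial polynomials, together with a homomorphism $\Z\to\sH^{\un}$.

\begin{definition}
The \emph{filtered circle} over $k$ is the commutative group stack $\SF:=\B\sH$ over $\Theta$. We write $\Sg:=\B\sH^{\gr}$ for its associated graded.
\end{definition}

\begin{theorem}[See \S\ref{sec:H}, \S\ref{sec:witt} and \S\ref{sec:aff}]\label{thmA}
Let $k$ be any commutative ring.
\begin{enumerate}[(i)]
\item The map $S^1=\B\Z\to\B\sH^{\un}$ is the affinization of $S^1$ over $k$.
\item As a graded cosimplicial ring, the cohomology of $\B\sH^{\gr}$ is the split square zero extension $k\oplus k[-1]$, with $k[-1]$ in weight $-1$.
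\item If $k$ is a $\Zp$-algebra, then $\sH$ is $\Gm$-equivariantly isomorphic to the kernel of $\Frob-[t^{p-1}]$ on $p$-typical Witt vectors. Thus $\SF$ is a filtered group stack with underlying stack $\B\Fix$ and associated graded $\B\Ker$.
\item If $k$ is a $\Q$-algebra, the filtration is split and $\B\sH^{\un}\simeq\B\sH^{\gr}\simeq\B\Ga$.
\end{enumerate}
\end{theorem}

\begin{theorem}[See \S\ref{sec:HKR}]\label{thmB}
Let $k$ be any commutative ring and let $X=\Spec A$ be a derived affine $k$-scheme. The following hold naturally in $A$.
\begin{enumerate}[(i)]
\item The mapping stack $\LF X:=\Map_{\Theta}(\SF,X\times\Theta)$, on which $\SF$ acts, is a relative derived affine scheme over $\Theta$. Its two fibers are
\[\Map(\B\sH^{\un},X)\simeq\Map(S^1,X),\qquad \Map(\B\sH^{\gr},X)\simeq\sT[-1]X.\]
\item The functions on $\LF X$ form a complete filtered $E_\infty$-algebra $\HH_{\Fil}(A)$ with an action of $\SF$. Its underlying object is the algebra $\HH(A)$ with its circle action. Its associated graded is the derived de Rham algebra $\DR(A)$, as a graded mixed $E_\infty$-algebra.
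\item The filtered algebra $\HC_{\Fil}(A):=\HH_{\Fil}(A)^{h\SF}$ has graded pieces $\LDR^{\geq i}(A/k)$, and there is a canonical map of algebras $\HC_{\Fil}(A)^{\un}\to\HC(A)$.
\item This map is an equivalence if $A$ is smooth over $k$, and more generally if, for every $q\geq0$, the complex $\wedge^q\LL_A$ has no homology above degree $q$.
\end{enumerate}
\end{theorem}

\begin{remark}
By Theorem~\ref{thmA}(iii), over $\Zp$ the stack $\SF$ is the filtered circle of \cite{MRT}. Hence these statements contain both theorems of \cite[\S1.2]{MRT}, in the precise forms given in \cite[\S5.1, \S5.4]{MRT}. No result of that paper is used below. We do not revisit its applications, or its separate comparison with the filtrations of Antieau \cite{Ant19} and Bhatt--Morrow--Scholze \cite{BMS}.
\end{remark}

\begin{remark}[The method]
The nerve of $\sH$ is the spectrum of a cosimplicial ring $P^\bullet$. The ring joining A) to B) is a quotient of $P^\bullet$, and Lemma~\ref{key} gives a contracting homotopy for the kernel. Since the quotient map is a ring homomorphism, no multiplicative structure has to be reconstructed afterwards. Since a homotopy survives every tensor product, no base change theorem is required.

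This removes from the argument of \cite{MRT} the reduction to $\Q$ and $\mathbb F_p$, the affinizations of $S^1$ over those fields, the bounds on cohomological dimension, the lifting of $E_\infty$-formality to cosimplicial rings, and the representability criterion. The de Rham differential is identified by Yoneda's lemma, so neither the classical HKR theorem nor its characteristic zero refinement \cite{TV,BZN} is an input.
\end{remark}

\noindent\textbf{Relation with other works:}
The closest alternative proof is that of Raksit \cite{Rak} (see also \cite{Ant25}). It works over $\Z$ and gives in addition a universal property and the periodic theory. It first develops nonconnective derived rings and homotopy coherent bialgebras of them, and it does not treat the stacks $\B\Fix$ and $\B\Ker$. Here the coherence of the group law comes from an ordinary commutative group scheme, and those foundations are not needed.

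Most of our ingredients have a history. The integral group $\sH$ is proposed in \cite[\S6.4]{MRT} and studied in \cite{Dr21,Mou24,HM}. Its description by Witt vectors is due to Sekiguchi and Suwa \cite{SS}; our proof is in the spirit of \cite[\S3.2]{Dr20}, which treats $t=0$. Theorem~\ref{thmA}(i) over $\Z$ is due to To\"en \cite{To20}. That binomial cochains compute the cohomology of $S^1$ goes back to Ekedahl \cite{Ek} (see also \cite{KSZ}). The nearest precursor of Lemma~\ref{key} is Horel's computation of the cobar complex at $t=1$ \cite[\S2]{Hor}, which uses the same auxiliary grading. The stack $\Sigma$ is the suspension of the filtered $0$-sphere $x^2=tx$; for this model and its relatives see \cite[\S6.2]{MRT} and \cite{FPSS,FT}. Proposition~\ref{prop:affine} is a case of a result of Mathew and Mondal \cite[Lemma 6.2]{MM}, of which Mundinger gives another proof over $\Zp$ \cite{Mun}. Ours uses the classical construction of a torsor from an extension by $\Gm$ \cite{Wat,AM}. Finally, we keep three devices from \cite{MRT}: the tower of additive groups in \S\ref{sec:aff}, the rigidity of objects whose weight equals their degree, and the compact generator argument of \S\ref{sec:rep}. The contribution of this paper is the strict comparison over $\Z[t]$ and the short route from it to the whole theorem.

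\begin{notation}[Conventions and background]\label{not}
We use the standard language of $\infty$-categories and derived algebraic geometry, with homological degrees.
\begin{enumerate}[a)]
\item $\SCR_k$ is the $\infty$-category of simplicial commutative $k$-algebras. It is freely generated under sifted colimits by the finitely generated polynomial algebras. The complex underlying a limit in $\SCR_k$ is the connective cover $\tau_{\geq0}$ of the limit of the underlying complexes. See \cite[\S25.1]{SAG}.
\item $\Sym$ denotes the free simplicial commutative algebra and $\LL_A$ the cotangent complex over $k$. For $X=\Spec A$ we have $\cL X=\Map(S^1,X)=\Spec\HH(A)$ and $\HC(A)=\HH(A)^{hS^1}$. We put $\sT[-1]X=\Spec\Sym_A(\LL_A[1])$, with $\LL_A$ in weight $1$.
\item Stacks, derived or not, are taken for the fpqc topology. The classifying stack $\B G$ is the geometric realization of the nerve $G^\bullet$.
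\item We use the following facts on underived stacks over a ring \cite[\S2.2]{To06}. The spectrum functor $\Spec^\Delta$ from cosimplicial commutative algebras to stacks is fully faithful. It has a left adjoint $C^*_\Delta(-,\cO)$, which sends the realization of a simplicial affine scheme $\Spec P^\bullet$ to $P^\bullet$. The stacks in its image are called \emph{affine}. They are closed under limits, and include the stacks $K(\Ga,n)\colon B\mapsto K(B,n)$. The \emph{affinization} of $Y$ is $\Spec^\Delta C^*_\Delta(Y,\cO)$. These facts are needed only in \S\ref{sec:aff}.
\end{enumerate}
\end{notation}

\section{Filtrations, Binomial Polynomials and Witt Vectors}

\subsection{Gradings and filtrations}

We identify $\QCoh(\B\Gm)$ with the $\infty$-category $\Gr$ of graded complexes of $k$-modules, and $\QCoh(\Theta)$ with graded complexes of $k[t]$-modules, where $t$ has weight $-1$. The latter are the same as filtered complexes \cite{Mou21}: the part of weight $i$ is $F^iM$, and $t$ is the map $F^{i+1}M\to F^iM$. The restrictions of $M$ to $t=1$ and $t=0$ are
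\[M^{\un}=\colim_{i\to-\infty}F^iM,\qquad \gr^iM=F^iM/F^{i+1}M.\]
Limits are computed weight by weight, so $\gr$ commutes with all limits. We write $M(j)$ for $M$ with its weights raised by $j$. For a stack $Y$ over $\Theta$, $\B\Gm$ or $\Spec k$, we write $\cO(Y)$ for the derived direct image of its structure sheaf on that base. Products are taken over the base.

\subsection{The group scheme \texorpdfstring{$\sH$}{H}}\label{sec:H}

\begin{construction}\label{cons:H}
In $\Q[t,x]$, with $t$ and $x$ of weight $-1$, put
\[b_m=\frac{x(x-t)\cdots(x-(m-1)t)}{m!},\qquad b(z)=\sum_{m\geq0}b_mz^m=(1+tz)^{x/t}.\]
Let $z*w=z+w+tzw$. The laws of exponents give
\begin{align}
b(z)\,b(w)&=b(z*w),\label{mult}\\
b_m(x+x')&=\sum_{i+j=m}b_i(x)\,b_j(x').\label{comult}
\end{align}
Let $R=\bigoplus_m\Z[t]\,b_m$. The coefficient of $z^iw^j$ in \eqref{mult} shows that
\begin{equation}\label{range}
b_ib_j\in\bigoplus_{\max(i,j)\leq m\leq i+j}\Z[t]\,b_m .
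\end{equation}
So $R$ is a graded ring. It is a Hopf algebra over $\Z[t]$, with coproduct \eqref{comult} and antipode $b(z)\mapsto b(z)^{-1}$. We write $\sH$ for the flat commutative group scheme $\Spec R$ over $\Aone$, for its descent to $\Theta$, and for their base changes to $k$.

Since \eqref{mult} is the multiplication table of $R$, for any $\Z[t]$-algebra $B$ we have
\begin{equation}\label{points}
\sH(B)=\{f\in1+zB[[z]] : f(z)f(w)=f(z*w)\},
\end{equation}
a group under multiplication. At $t=1$ we have $b_m=\binom xm$, and evaluation at integers defines a homomorphism $\Z\to\sH^{\un}$.
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thmA}(iv)]
We have $R\otimes\Q=\Q[t]\otimes\Q[x]$ as graded Hopf algebras, with $x$ primitive. Hence $\sH_\Q=\Aone\times\Ga$, equivariantly.
\end{proof}

\subsection{Comparison with Witt vectors}\label{sec:witt}

This subsection serves only to identify $\sH$ with the group used in \cite{MRT}. Recall the group scheme $W=\Spec\Z[a_0,a_1,\dots]$ of $p$-typical Witt vectors \cite[\S1]{Hes}. Its ghost components $w_n=\sum_{i\leq n}p^ia_i^{p^{n-i}}$ are additive, and they determine a Witt vector over a torsion-free ring. The Frobenius satisfies $w_n(\Frob\,a)=w_{n+1}(a)$ and $(\Frob\,a)_n\equiv a_n^p\pmod p$. The endomorphism $[c]$ multiplies both $a_n$ and $w_n$ by $c^{p^n}$.

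\begin{proof}[Proof of Theorem~\ref{thmA}(iii)]
In this proof, degree means minus the weight. Thus $t$ and $x$ have degree $1$, and we give $a_n$ degree $p^n$. Let $K$ be the kernel of $\Frob-[t^{p-1}]$ over $\Zp[t]$. It is cut out by the homogeneous equations $(\Frob\,a)_n=t^{(p-1)p^n}a_n$.

Define $\alpha_n\in\Q[t,x]$, homogeneous of degree $p^n$, by
\begin{equation}\label{ghost}
\sum_{i\leq n}p^i\alpha_i^{p^{n-i}}=t^{p^n-1}x .
\end{equation}
For $j\in\Z$ the numbers $\alpha_n(1,j)$ are the coordinates of $j\cdot(1,0,\dots)\in W(\Z)$, so they are integers. By Newton's interpolation formula, $\alpha_n(1,x)$ is an integral combination of the $\binom xm$ with $m\leq p^n$. Therefore $\alpha_n\in R$. The ghost components \eqref{ghost} are additive in $x$ and satisfy $w_{n+1}=t^{(p-1)p^n}w_n$. As $R$ and $R\otimes_{\Z[t]}R$ are torsion-free, $\alpha$ defines an equivariant homomorphism $\sH\to K$ over $\Zp[t]$. We show that it is an isomorphism.

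For $m=\sum m_np^n$ with $0\leq m_n<p$, put $a^{(m)}=\prod a_n^{m_n}$. These monomials form a basis of
\[\cO(K)/(p,t)=\mathbb F_p[a_0,a_1,\dots]/(a_0^p,a_1^p,\dots).\]
Each graded piece of $\cO(K)$ is a finitely generated $\Zp$-module. By Nakayama's lemma and induction on the degree, the $a^{(m)}$ span $\cO(K)$ over $\Zp[t]$. So it is enough to show that their images $\alpha^{(m)}$ form a basis of $R\otimes\Zp$. Now $\alpha^{(m)}$ is a combination of the $t^{m-j}b_j$ with $j\leq m$, and we need the coefficient of $b_m$ to be a unit. Equivalently, the coefficient of $x^m$ must have $p$-adic valuation $-v(m!)$.

Let $c_n$ be the coefficient of $x^{p^n}$ in $\alpha_n$. Setting $t=0$ in \eqref{ghost} gives $c_0=1$ and
\[\sum_{i\leq n}p^ic_i^{p^{n-i}}=0\qquad(n\geq1).\]
We claim that $v(c_n)=p\,v(c_{n-1})-1$. Suppose this is known below $n$. For $0<i<n$, the valuation of term $i$ minus that of term $i-1$ is then $1-p^{n-i}<0$. Hence terms $n$ and $n-1$ have the same valuation, which is the claim. It follows that $v(c_n)=-\frac{p^n-1}{p-1}$, and we conclude by Legendre's formula $v(m!)=\sum m_n\frac{p^n-1}{p-1}$.
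\end{proof}

\section{The Filtered Circle and the Simplicial Circle}

\subsection{A contractible ideal}

\begin{construction}\label{cons:Q}
The nerve of $\sH$ is $\Spec P^\bullet$, where $P^n=R^{\otimes n}$ (tensor products over $\Z[t]$). The module $P^n$ has a basis of words
\[[m_1|\cdots|m_n]=b_{m_1}\otimes\cdots\otimes b_{m_n}.\]
Call $m_1+\dots+m_n$ the \emph{index} of such a word. The cosimplicial operators preserve the index by \eqref{comult}, and multiplication never lowers it by \eqref{range}. Hence the words of index at least $2$ span a cosimplicial ideal $J^\bullet$. Put $Q^\bullet=P^\bullet/J^\bullet$. Since $b_1=x$ and $x^2=tx+2b_2$, we have
\[Q^n=\Z[t][x_1,\dots,x_n]/(x_i^2-tx_i,\ x_ix_j : i\neq j).\]
Realizing $\Spec Q^\bullet\subset\Spec P^\bullet$ over $k$ gives a map of filtered stacks $\Sigma\to\SF$. Its two fibers are as follows.
\begin{enumerate}[A)]
\item At $t=1$, the scheme $\Spec Q^n$ consists of the origin and the $n$ standard basis vectors of $\Z^n$. These form the copy of $\Delta^1/\partial\Delta^1$ in the nerve of $\Z$ generated by the edge $1$. Its inclusion in that nerve is a weak equivalence. So $\Sigma^{\un}\to\B\sH^{\un}$ is the map $S^1=\B\Z\to\B\sH^{\un}$.
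\item At $t=0$, the ring $Q^\bullet\otimes k$ becomes the split square zero extension $k\oplus V^\bullet$, where $V^n$ is spanned by $x_1,\dots,x_n$.
\end{enumerate}
\end{construction}

\begin{lemma}\label{key}
The ring map $P^\bullet\to Q^\bullet$ is a homotopy equivalence of cosimplicial graded $\Z[t]$-modules. The normalized complex of $Q^\bullet$ is $\Z[t]\xrightarrow{0}\Z[t]\,x$.
\end{lemma}

\begin{proof}
By the Dold--Kan correspondence we may pass to normalized complexes. That of $P^\bullet$ has as a basis the words with all $m_j\geq1$. Its differential is the graded derivation, for concatenation of words, given by
\[d[m]=-\sum_{0<i<m}[i|m-i].\]
This complex is a direct sum over the index. The only words of index at most $1$ are the empty word and $[1]=x$, and both are cocycles. It remains to contract the span of the other words. Writing $u$ for an arbitrary word, put
\[h\big([1|m]\,u\big)=-[m+1]\,u\quad(m\geq1),\qquad h\big([m]\,u\big)=0\quad(m\geq2).\]
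For $m\geq2$, the only term of $d([m]u)$ that begins with $1$ is $-[1|m-1]u$. Hence $(dh+hd)([m]u)=[m]u$. For $m\geq1$ we have
\begin{align*}
dh\big([1|m]u\big)&=\phantom{-}\sum_{0<i\leq m}[i|m+1-i]\,u+[m+1]\,du,\\
hd\big([1|m]u\big)&=-\sum_{0<i<m}[i+1|m-i]\,u-[m+1]\,du,
\end{align*}
and the sum is $[1|m]u$. Thus $dh+hd=\mathrm{id}$.
\end{proof}

\begin{corollary}\label{kunneth}
The map $\cO(\SF)\to\cO(\Sigma)$ is an equivalence, and both sides have underlying filtered complex $E=\cO\oplus\cO(-1)[-1]$. Let $G$ be $\SF$ or $\Sigma$, let $T$ be any derived stack over $\Theta$, and let $\pi\colon G^n\times T\to T$ be the projection. Then for every $M\in\QCoh(T)$ the canonical map
\[E^{\otimes n}\otimes M\longrightarrow\pi_*\pi^*M\]
is an equivalence. In particular, if $Y$ is a relative derived affine scheme over $\Theta$, then $\cO(G^n\times Y)\simeq E^{\otimes n}\otimes\cO(Y)$, compatibly with every base change.
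\end{corollary}

\begin{proof}
By induction we may take $n=1$. The stack $G\times T$ is the realization of a simplicial object that is affine over $T$ in each degree. So $\pi_*\pi^*M$ is $\Tot(P^\bullet\otimes M)$ or $\Tot(Q^\bullet\otimes M)$. Cosimplicial homotopy equivalences are preserved by $-\otimes M$ and inverted by $\Tot$. By Lemma~\ref{key}, both totalizations are therefore $M\oplus M(-1)[-1]$, compatibly with pullback and tensor product.
\end{proof}

We write $\eta$ for the class of $x$, which generates the summand $\cO(-1)[-1]$ of $E$.

\subsection{Affinization}\label{sec:aff}

This subsection is not used in the proof of Theorem~\ref{thmB}.

\begin{proposition}\label{prop:affine}
Over any commutative $\Z[t]$-algebra, $\B\sH$ is an affine stack.
\end{proposition}

\begin{proof}
Let $U_n(B)$ be the multiplicative group of power series over $B$ in $n$ variables with constant term $1$. As a scheme, $U_n$ is a product of affine lines, so it is an affine stack. The stack $\B U_n$ is affine too. Indeed, truncation of series writes $U_n$ as the limit of a tower of presheaves of groups $U_{n,m}$, starting with the trivial group, with surjective transition maps whose kernels are of the form $\Ga^r$. The fiber sequences of presheaves
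\[K(U_{n,m+1},1)\to K(U_{n,m},1)\to K(\Ga^r,2)\]
show inductively that each presheaf $K(U_{n,m},1)$ is an affine stack. So is their limit, the presheaf $K(U_n,1)$. Being a stack, it equals $\B U_n$.

Now consider the complex of abelian sheaves
\[1\to\sH\to U_1\xrightarrow{\ \partial\ }U_2\xrightarrow{\ \partial'\ }U_3\times U_2,\]
where
\[\partial f=\frac{f(z)f(w)}{f(z*w)},\qquad
\partial'c=\left(\frac{c(z,w)\,c(z*w,v)}{c(w,v)\,c(z,w*v)},\ \frac{c(z,w)}{c(w,z)}\right).\]
By \eqref{points}, $\sH=\ker\partial$. The complex is also exact at $U_2$. To see this, let $c\in U_2(B)$ satisfy $\partial'c=1$. Setting $w=v=0$ gives $c(z,0)=1$. Let $B'$ be the free $B$-module on $e_0,e_1,\dots$, put $e(z)=\sum e_mz^m$, and define a bilinear product on $B'$ by comparing coefficients in
\[e(z)\,e(w)=c(z,w)\,e(z*w).\]
The two components of $\partial'c=1$ say that this product is associative and commutative, and $c(z,0)=1$ says that $e_0$ is a unit element. So $B'$ is a faithfully flat $B$-algebra, over which $c=\partial e$.

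The fiber of $\B U_1\to\B U_2$ is the quotient stack $[U_2/U_1]$, which is therefore affine. The fiber of $\partial'\colon[U_2/U_1]\to U_3\times U_2$ is then affine as well. This fiber is $[\ker\partial'/U_1]$, which is $\B\sH$ by exactness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}(i) and (ii)]
Tensor the map of Lemma~\ref{key} with $k$ and use the two fibers described in Construction~\ref{cons:Q}. At $t=1$ we find that $S^1\to\B\sH^{\un}$ induces an equivalence on $C^*_\Delta(-,\cO)$. Its target is affine by Proposition~\ref{prop:affine}, which proves (i). At $t=0$ we obtain a quasi-isomorphism of graded cosimplicial rings $C^*_\Delta(\B\sH^{\gr},\cO)\to k\oplus V^\bullet$. The normalization of $V^\bullet$ is $k(-1)[-1]$, which proves (ii).
\end{proof}

\section{Representations of the Graded Circle}\label{sec:rep}

The associated graded of $\HH_{\Fil}(A)$ will be a representation of $\Sg$, whereas $\DR(A)$ is a mixed complex. In this section we identify the two notions, together with their tensor products.

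\subsection{Mixed complexes and pure objects}

\begin{notation}\label{not:mixed}
Let $\Lambda=k[\epsilon]/\epsilon^2$, with $\epsilon$ of weight $1$ and degree $1$. A \emph{graded mixed complex} is a graded dg-module over $\Lambda$. Tensor products are formed over $k$, with $\epsilon$ acting as a derivation. Inverting quasi-isomorphisms, among objects that are K-flat over $k$, gives a symmetric monoidal $\infty$-category $\Mod_\Lambda$.

Let $k[\eta]$ be the exterior Hopf algebra on a primitive element of weight $-1$ and degree $-1$. The formula
\begin{equation}\label{coaction}
m\longmapsto1\otimes m+\eta\otimes\epsilon m
\end{equation}
identifies graded mixed complexes with graded dg-comodules over $k[\eta]$, as symmetric monoidal $1$-categories.
\end{notation}

Call a graded complex \emph{pure} if, for each $i$, its part of weight $i$ is equivalent to a projective $k$-module placed in degree $i$.

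\begin{lemma}\label{pure}
Pure objects form a symmetric monoidal subcategory of $\Gr$. Homology identifies it with the ordinary category of graded projective modules, with the Koszul sign rule. Hence any diagram of pure $E_\infty$-algebras is canonically equivalent to the strict diagram of its homology algebras.
\end{lemma}

\begin{proof}
Let $N$ and $N'$ be projective. Then $N[i]\otimes N'[j]\simeq(N\otimes N')[i+j]$, and the space $\Map(N[i],N'[i])$ is the discrete set $\mathrm{Hom}(N,N')$.
\end{proof}

\subsection{Comparison of the two categories}

In this subsection $G=\Sg$, a group stack over $\B\Gm$. For $\cF\in\QCoh(\B G)$, let $\cF^n\in\Gr$ be the direct image of the restriction of $\cF$ to $G^n$. This defines a cosimplicial module $\cF^\bullet$ over $\cO(G^\bullet)$.

By Corollary~\ref{kunneth}, the algebra $\cO(G^n)$ is pure, with homology $H_*\cO(G)^{\otimes n}$. The homology of $\cO(G)$ has basis $1,\eta$. For weight reasons, $\eta^2=0$ and $\eta$ is primitive. Lemma~\ref{pure} therefore identifies $\cO(G^\bullet)$ with the strict cobar construction $k[\eta]^{\otimes\bullet}$.

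\begin{proposition}\label{prop:rep}
There is a symmetric monoidal equivalence $\QCoh(\B\Sg)\simeq\Mod_\Lambda$. If $\cF$ corresponds to $M$, then $\cF^\bullet$ is the cobar construction $k[\eta]^{\otimes\bullet}\otimes M$.
\end{proposition}

\begin{proof}
We compare both sides with $\cC=\lim_{[n]\in\Delta}\Mod_{\cO(G^n)}(\Gr)$, the $\infty$-category of cartesian cosimplicial modules over $\cO(G^\bullet)$.

The symmetric monoidal pullback functors $\Mod_{\cO(G^n)}(\Gr)\to\QCoh(G^n)$ induce a functor $\cC\to\lim\QCoh(G^n)=\QCoh(\B G)$. In either limit, the $n$-th component of an object is induced from its $0$-th component, which lies in $\Gr$. So neither limit changes if we restrict, in each degree, to the full subcategory of objects induced from $\Gr$. On these subcategories the pullback is essentially surjective by definition, and fully faithful by Corollary~\ref{kunneth}. Hence $\cC\simeq\QCoh(\B G)$, with inverse $\cF\mapsto\cF^\bullet$.

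The cobar construction of a comodule defines a symmetric monoidal functor
\[\Phi\colon\Mod_\Lambda\to\cC,\qquad\Phi(M)=k[\eta]^{\otimes\bullet}\otimes M.\]
The functor $\cF^\bullet\mapsto\cF^0$ on $\cC$ is conservative and preserves colimits, and $\Phi(M)^0=M$. So $\Phi$ preserves colimits.

The image of the regular comodule $k[\eta]$ is the d\'ecalage $k[\eta]^{\otimes(\bullet+1)}$, a module through the last coface. For cartesian $\cF^\bullet$, the tensor product $\Phi(k[\eta])\otimes\cF^\bullet$ in $\cC$ is therefore the d\'ecalage $\cF^{\bullet+1}$. This has an extra codegeneracy, so its totalization is $\cF^0$. The equivalence is the projection to $\cF^1\simeq k[\eta]\otimes\cF^0$ followed by the counit. Now the dual of $k[\eta]$ in $\Mod_\Lambda$ is the free module $\Lambda$ generated by the counit. It follows that evaluation at the generator is an equivalence
\[\RHom_{\cC}\big(\Phi(\Lambda(i)),\cF^\bullet\big)\simeq(\text{the part of weight $i$ of }\cF^0).\]
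Thus the $\Phi(\Lambda(i))$ are compact generators of $\cC$. Taking $\cF^\bullet=\Phi(M)$ shows that $\Phi$ induces equivalences on $\RHom(\Lambda(i),M)$. So $\Phi$ preserves colimits and carries the compact generators $\Lambda(i)$ fully faithfully to compact generators. It is therefore an equivalence.
\end{proof}

\section{Proof of the HKR Theorem}\label{sec:HKR}

\subsection{Filtered loops}

\begin{proof}[Proof of Theorem~\ref{thmB}(i)]
Fix $B\in\SCR_k$ and a map $\Spec B\to\Theta$. Let $P^\bullet_B$ and $Q^\bullet_B$ be the pullbacks of $P^\bullet$ and $Q^\bullet$ to $\Spec B$. They are cosimplicial objects of $\SCR_k$. By Lemma~\ref{key} and Notation~\ref{not}(a), the map $\lim P^\bullet_B\to\lim Q^\bullet_B$ in $\SCR_k$ is an equivalence, and both sides have underlying complex
\begin{equation}\label{under}
\tau_{\geq0}\big(B\oplus B(-1)[-1]\big).
\end{equation}
Consequently
\begin{equation}\label{loops}
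\LF X(B)=\Tot\Map(A,P^\bullet_B)\simeq\Map(A,\lim Q^\bullet_B)=\Tot\Map(A,Q^\bullet_B).
\end{equation}
In other words, restriction along $\Sigma\to\SF$ does not change the stack of maps to $X$.

At $t=1$, this says that restriction along $S^1\to\B\sH^{\un}$ is an equivalence $(\LF X)^{\un}\simeq\cL X$. It is $S^1$-equivariant because $S^1\to\B\sH^{\un}$ is a homomorphism.

At $t=0$, the ring $Q^\bullet_B=B\oplus V^\bullet_B$ is a split square zero extension. By the definition of the cotangent complex, the fiber of $\Tot\Map(A,Q^\bullet_B)$ over a given map $A\to B$ is
\[\Tot\Map_A(\LL_A,V^\bullet_B)\simeq\Map_A(\LL_A,B(-1)[-1])\simeq\Map_A(\LL_A(1)[1],B).\]
This is the functor of points of $\sT[-1]X$ with its grading.

It remains to prove representability. Let $A=k[y_1,\dots,y_r]$. By \eqref{under} and \eqref{loops}, a point of $\LF X(B)$ is an $r$-tuple of points of the complex $B\oplus B(-1)[-1]$. Hence $\LF X$ is the relative spectrum of
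\begin{equation}\label{free}
\Sym_{\cO_\Theta}\big(\cO^r\oplus\cO^r(1)[1]\big).
\end{equation}
By Yoneda's lemma, the free generators $y_j$ and $y'_j$ of this algebra are the components of the universal point. That is, the evaluation map $\mathrm{ev}\colon\SF\times\LF X\to X$ satisfies
\begin{equation}\label{ev}
\mathrm{ev}^*(y_j)=1\otimes y_j+\eta\otimes y'_j .
\end{equation}
Finally, every derived affine scheme is a limit of affine spaces, the functor $\LF$ preserves limits, and relative derived affine schemes over $\Theta$ are closed under limits. So $\LF X$ is representable for every $X$.
\end{proof}

\begin{construction}\label{cons:HH}
The group $\SF$ acts on $\LF X$ by translation of the source. The morphism $[\LF X/\SF]\to\B\SF$ is affine, and we let $\HH_{\Fil}(A)$ be the direct image of the structure sheaf. It is an $E_\infty$-algebra in $\QCoh(\B\SF)$ whose underlying filtered algebra is $\cO(\LF X)$, and its formation commutes with base change. Since $\LF$ preserves limits, and sifted colimits of algebras are computed on underlying modules, $\HH_{\Fil}$ preserves sifted colimits.
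\end{construction}

\subsection{The de Rham differential}

\begin{definition}
For a polynomial algebra $A$, let $\DR(A)$ be the graded mixed algebra $\bigoplus_q\Omega^q_A(q)[q]$, with $\epsilon$ the de Rham differential. Extend $\DR$ by sifted colimits to a functor from $\SCR_k$ to $E_\infty$-algebras in $\Mod_\Lambda$. Its part of weight $q$ is $\wedge^q\LL_A[q]$, which is zero for $q<0$. Put
\[\LDR^{\geq i}(A/k):=\RHom_\Lambda\big(k(i),\DR(A)\big).\]
The standard resolution of $k(i)$ by the modules $\Lambda(i+n)[2n]$, $n\geq0$, identifies this with $\prod_{q\geq i}\wedge^q\LL_A[2i-q]$, equipped with the total differential. These are the conventions of \cite[\S5.3]{MRT}.
\end{definition}

\begin{proposition}\label{prop:dR}
Under the equivalence of Proposition~\ref{prop:rep}, there is a natural equivalence of graded mixed $E_\infty$-algebras $\gr\,\HH_{\Fil}(A)\simeq\DR(A)$.
\end{proposition}

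\begin{proof}
Both functors preserve sifted colimits, so it is enough to compare them on the category of polynomial algebras $A=k[y_1,\dots,y_r]$. Put $G=\Sg$ and $Y=(\LF X)^{\gr}$.

The free simplicial commutative algebra on a generator of degree $1$ is $k\otimes^{\mathbb L}_{k[s]}k$, whose homology is $k\oplus k[1]$. So by \eqref{free}, the algebra $\cO(Y)$ is pure, and its homology $D$ is the exterior algebra over $A$ on $y'_1,\dots,y'_r$. Here $A\to D$ is induced by the map $Y\to X$ that evaluates a loop at the unit of $G$.

The cosimplicial algebra attached to $\gr\,\HH_{\Fil}(A)$ is $\cO(G^\bullet\times Y)$, the functions on the nerve of the action. It is pure by Corollary~\ref{kunneth}. By Lemma~\ref{pure} it is equivalent to its homology, as an algebra over $\cO(G^\bullet)$ and naturally in $A$. This homology is the cobar construction of the coaction $D\to k[\eta]\otimes D$ induced by the action. Therefore $\gr\,\HH_{\Fil}(A)$ corresponds, naturally in $A$, to the strict mixed algebra $(D,\epsilon)$ defined by \eqref{coaction}. In particular, $\epsilon$ is a $k$-linear derivation of $D$ with square zero.

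The evaluation map $G\times Y\to X$ is the action followed by evaluation at the unit. Comparing \eqref{coaction} with \eqref{ev} therefore gives
\[\epsilon(y_j)=y'_j.\]
So the natural map of mixed algebras
\[\DR(A)\to(D,\epsilon),\qquad f_0\,df_1\cdots df_q\longmapsto f_0\,\epsilon(f_1)\cdots\epsilon(f_q),\]
sends the exterior generators $dy_j$ to the exterior generators $y'_j$. It is an isomorphism.
\end{proof}

The proof also shows that this is the identification given by $(\LF X)^{\gr}\simeq\sT[-1]X$. Indeed, under the latter the coefficient of $\eta$ in $\mathrm{ev}^*$ is the universal derivation, so that $y'_j=dy_j$. (This fixes the sign in the shift used to define that equivalence.)

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{thmB}(ii)]
By Construction~\ref{cons:HH} and the $S^1$-equivariant equivalence $(\LF X)^{\un}\simeq\cL X$, the underlying object of $\HH_{\Fil}(A)$ is $\HH(A)$ with its circle action. The associated graded is given by Proposition~\ref{prop:dR}. For polynomial $A$, formula \eqref{free} shows that $F^i\HH_{\Fil}(A)$ has no homology below degree $i$. This passes to all $A$ by sifted colimits, so the filtration is complete.
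\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}(iii)]
Homotopy fixed points are the direct image along $\B\SF\to\Theta$. Hence
\[\HC_{\Fil}(A)=\Tot C^\bullet,\qquad C^n=\cO\big((\SF)^n\times\LF X\big)\simeq E^{\otimes n}\otimes\HH_{\Fil}(A).\]
By Corollary~\ref{kunneth}, the formation of $C^n$ commutes with restriction to $t=0$ and to $t=1$. Since $\gr$ commutes with $\Tot$, we get
\[\gr\,\HC_{\Fil}(A)\simeq(\gr\,\HH_{\Fil}(A))^{h\Sg}.\]
By Propositions~\ref{prop:rep} and~\ref{prop:dR}, the part of weight $i$ is $\RHom_\Lambda(k(i),\DR(A))=\LDR^{\geq i}(A/k)$.

At $t=1$, Corollary~\ref{kunneth} shows that restriction along the homomorphism $S^1\to\B\sH^{\un}$ is an equivalence of cosimplicial algebras $(C^\bullet)^{\un}\simeq\cO((S^1)^\bullet\times\cL X)$. The totalization of the right side is $\HC(A)$. The required map is the canonical one,
\[(\Tot C^\bullet)^{\un}\longrightarrow\Tot\big((C^\bullet)^{\un}\big)\simeq\HC(A).\qedhere\]
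\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}(iv)]
This is a count of degrees; compare \cite[Lemma 4.10]{Ant19}. Put $M=\HH_{\Fil}(A)$. The complex $\gr^qM=\wedge^q\LL_A[q]$ vanishes for $q<0$, and by hypothesis its homology lies in degrees $\leq2q$. Hence $M^{\un}/F^jM$ lies in degrees $\leq2j-2$ for every $j$.

Fix $i$. The filtered complex $C^n$ is a finite sum of copies of $M(-j)[-j]$ with $0\leq j\leq n$. So $N^n:=(C^n)^{\un}/F^iC^n$ is a finite sum of complexes $(M^{\un}/F^{i+j}M)[-j]$, and lies in degrees $\leq2i-2+n$. The $n$-th layer of the tower computing $\Tot N^\bullet$ is a retract of $N^n[-n]$. Therefore $\Tot N^\bullet$ lies in degrees $\leq2i-2$. But $\Tot N^\bullet$ is the cofiber of $F^i\HC_{\Fil}(A)\to\HC(A)$. Letting $i\to-\infty$ proves the claim.
\end{proof}

\end{document}
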